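\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Kb}{\bar K}
\newcommand{\Cb}{\bar C}
\newcommand{\Ku}{K_{\rm ur}}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}

\title{Optimal monodromy polynomials\\ and maximal wild monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
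Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with algebraically closed residue field. Let $C\to\PP^1_K$ be a $p$-cyclic Kummer cover with $m+1$ rational branch points in arbitrary position, and let $q$ be the largest power of $p$ less than $m$. We show that the stable reduction of $C$ is governed by the $q$-th derivative of the Kummer variable. This gives a monodromy polynomial of degree at most $q(m-1)$, with a known number of zeros on each tail, and we prove that this degree is optimal for every $p$ and $m$. We deduce a polynomial whose splitting field is exactly the finite monodromy extension. Finally we determine the groups which occur as wild monodromy groups with a given special fiber. In particular, every type of degeneration with equidistant branch locus has maximal wild monodromy for some cover over a tame field. This answers a question of Lehr and Matignon.
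\end{abstract}

\section{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$. We assume that it contains the $p$-th roots of unity and that its residue field $k$ is algebraically closed of characteristic $p$. We consider a $p$-cyclic cover $C\to\PP^1_K$ whose branch locus $B$ consists of $m+1$ rational points. Our subject is the stable reduction of $C$, and the smallest extension $K'/K$ over which it is attained. The difficulty comes from components of positive genus lying above discs which contain no branch point. We call these discs \emph{tails}.

Building on \cite{Co}, \cite{Ra} and \cite{Ma}, Lehr and Matignon located the tails when $B$ is equidistant \cite[Thm.~5.1]{LM}. If the cover is $Z^p=f(X)$ with $f$ a polynomial and $p^\alpha<\deg f<p^{\alpha+1}$, their centers are the zeros of a polynomial $\mathcal L$ of degree $p^\alpha(m-1)$. This yields a field containing $K'$. Two questions are raised there. The first is whether the degree of $\mathcal L$ is optimal; apart from the case $m=1+p^s$, the discussion in \cite[Rem.~5.4]{LM} is conditional. The second is whether, over a tame ground field, the wild part of $\Gal(K'/K)$ can be as large as the automorphisms of the special fiber allow (see also \cite[Question~6.17]{CO}). This is known for certain families with potentially good reduction, and in genus $2$ for $p=2$; see \cite{LM}, \cite{CM} and \cite{Ch}.

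Methods which do not need equidistance have been found since. Arzdorf \cite{Ar} and Arzdorf--Wewers \cite{AW} use a local approach, and Ossen \cite{Os} treats covers of degree $p$ which need not be Galois. For $p=2$, Fiore--Yelton \cite{FY} and Gehrunger--Pink \cite{GP} use versions of $\mathcal L$ for arbitrary $B$. Our purpose is to prove the theorem of Lehr and Matignon in a sharp form for arbitrary $B$, and to answer both questions.

Section \ref{s:models} fixes the notation. In section \ref{s:poly} we define a new monodromy polynomial $\M$. Let $q$ be the power of $p$ with $q<m\le pq$. Then $\M$ is obtained from the rational function
\[
a_q=\frac1{q!\,Z}\,\frac{d^qZ}{dX^q},
\]
after the exponents of $f$ have been adapted to the clusters of $B$. For equidistant $B$ no adaptation is needed and $\M$ is the numerator of $a_q$. Its degree can then be $p$ times smaller than that of $\mathcal L$. The idea of making a coefficient of $p$-power index vanish is taken from \cite{LM}.

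Section \ref{s:depth} recalls the depth of a $\mu_p$-torsor and proves the estimate which allows us to work with the index $q$.

The main result is Theorem \ref{main} in section \ref{s:main}. It expresses the depth at every disc through $a_q$, and so determines the whole stably marked model. It also shows that a tail of conductor $m_D$ contains exactly $q(m_D-1)$ zeros of $\M$, whence $\deg\M\le q(m-1)$. Corollary \ref{exact} replaces the upper bound for $K'$ by an equality. Theorem \ref{optimal} shows that, for every $p$ and $m$, no construction can improve the bound $q(m-1)$.

In section \ref{s:inverse} we prove the converse statement. Take any special fiber, and any $p$-group of its automorphisms which respects the cover and the marked points. Then this group is the monodromy group of a cover with that special fiber over a tame field. Even the extension $K'/K$ can be prescribed, provided its different is small (Theorem \ref{inverse}). We do not prescribe the tame part of the monodromy, and we do not treat cyclic covers of degree $p^n$ with $n>1$.

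\section{Stably marked models and their monodromy}\label{s:models}

Let $v$ be the valuation of an algebraic closure $\Kb$, with $v(p)=1$. Fix a primitive $p$-th root of unity $\zeta\in K$ and put
\[
\lambda=\zeta-1,\qquad d=v(\lambda^p)=1+v(\lambda).
\]
We write $\Ku$ for the fraction field of the Witt ring $W(k)$. A \emph{tame field} is a finite, tamely ramified extension of $\Ku(\zeta)$.

We assume that the genus $(p-1)(m-1)/2$ of $C$ is at least $2$, and we choose the coordinate $X$ so that $\infty\in B$. An \emph{equation} of the cover is a relation
\begin{equation}\label{kummer}
Z^p=f(X)=c\prod_{b\in B\setminus\{\infty\}}(X-b)^{e_b},\qquad c\in K^\times,\quad e_b\in\Z\setminus p\Z .
\end{equation}
The exponents may be negative, and may be changed by multiples of $p$. Let $\tau$ be the automorphism $Z\mapsto\zeta Z$. The set $B$ is \emph{equidistant} if its points have distinct specializations on some smooth model of $\PP^1_K$.

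A \emph{disc} is a set $D=D(y,r)=\{y'\in\Kb: v(y'-y)\ge r\}$ with $r\in\Q$. For $v(\rho)=r$ put $x=(X-y)/\rho$, and let $v_D$ be the Gauss valuation with respect to $x$. Its residue field is the function field of a line $\PP_D$ over $k$. Each $z\in\PP_D(k)$ has a residue class $U_z\subset\PP^1(\Kb)$, and $U_\infty$ is the complement of $D$. We call the sets $U_z$ \emph{open discs}.

The \emph{stably marked model} is the minimal semi-stable model of $C_{\Kb}$ on which the ramification points specialize to distinct smooth points. These are the \emph{marked points} of its special fiber $\Cb$. Let $K'/K$ be the \emph{finite monodromy extension}, that is, the smallest extension over which $C$ has stable reduction. We use the following consequence of theorems of Deligne--Mumford and Liu (see \cite[Thm.~2.2, Prop.~2.4]{LM}).

\begin{proposition}\label{DM}
The stably marked model is defined over $K'$, and $\Gal(\Kb/K')$ is the kernel of the action of $\Gal(\Kb/K)$ on $\Cb$.
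\end{proposition}

This action commutes with $\tau$ and fixes the marked points. The Sylow $p$-subgroup of $\Gal(K'/K)$ is the \emph{wild monodromy group}. Let $\Aut(\Cb)^\#$ be the group of all automorphisms of $\Cb$ fixing the marked points. A cover with equidistant $B$ has \emph{maximal wild monodromy} if its wild monodromy group is a Sylow $p$-subgroup of $\Aut(\Cb)^\#$ \cite[Def.~2.8]{LM}.

The quotient of the stably marked model by $\tau$ is a semi-stable model of the line \cite[Appendice]{Ra}. Its components are the lines $\PP_D$ for finitely many discs $D$, the \emph{vertices}, which form a tree.

\begin{defi}
A vertex is \emph{inner} if it contains a branch point, and \emph{outer} otherwise. A \emph{tail} is an outer vertex below a component of positive genus.
\end{defi}

The component above a tail $D$ is an Artin--Schreier cover of the affine line, given by a polynomial of degree $m_D\ge2$ prime to $p$. We call $m_D$ the \emph{conductor}. The genus of the component is $(p-1)(m_D-1)/2$, so
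\begin{equation}\label{sum}
\sum_{D\text{ tail}}(m_D-1)\le m-1 .
\end{equation}
Equality holds if $B$ is equidistant \cite{Ra}.

\section{Adapted equations and the monodromy polynomial}\label{s:poly}

From now on $q$ is the power of $p$ with $q<m\le pq$. For an equation \eqref{kummer} put $e_\infty=p(q-1)-\deg f$, and put $e(s)=\sum_{b\in s}e_b$ for $s\subset B$. Thus $e(B)=p(q-1)$.

\begin{defi}\label{adapted}
The equation is \emph{adapted} to $y\in\Kb\setminus B$ if
\[
e(s)+p\ge|s|-1
\]
for every non-empty set $s=U\cap B$ such that $U$ is an open disc, $y\notin U$ and $p\mid e(s)$.
\end{defi}

A \emph{cluster} is a non-empty intersection of $B$ with a disc. For $y\in\Kb\setminus B$ let $r_B(y)=\max_{b\ne\infty}v(y-b)$, and let $s(y)$ be the cluster on which this maximum is attained.

\begin{lemma}\label{greedy}
For every cluster $s$ there is an equation $f_s$ which is adapted to all $y$ with $s(y)=s$.
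\end{lemma}

\begin{proof}
The set $B$ always satisfies the condition, since $pq\ge m$. The other sets to be considered are among the following: the clusters contained in $s$, the clusters disjoint from $s$, and the complements in $B$ of the clusters containing $s$. Two members of this family are nested or disjoint. It contains all singletons, and its maximal members are $s$ and $B\setminus s$.

Start with $-p<e_b<0$ for all $b\in B$, in the prescribed classes modulo $p$. Go through the members $t$ by increasing size. When $t$ is reached we have $e(t)\le|t|-1$, by induction. Add a non-negative multiple of $p$ to one exponent in $t$ so that $|t|-p\le e(t)\le|t|-1$. Later steps preserve the lower bound. At the end $e(B)\le m-1<pq$ and $p\mid e(B)$. So one more increase achieves $e(B)=p(q-1)$.
\end{proof}

Fix such equations $f_s$. For any equation $f$ define $a_i\in K(Y)$ by
\begin{equation}\label{taylor}
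\left(\frac{f(Y+X)}{f(Y)}\right)^{1/p}=\sum_{i\ge0}a_i(Y)X^i,\qquad a_0=1 .
\end{equation}
Equivalently, $(i+1)a_{i+1}=a_i'+a_if'/(pf)$. The function $a_i$ has a pole of order $i$ at each finite branch point, and no other pole. \emph{At a point $y$ we always compute the $a_i$ from $f_{s(y)}$.}

\begin{defi}\label{defM}
For $y\in\Kb\setminus B$ put
\[
r(y)=\max\left\{\frac1i\,v\Bigl(\frac{\lambda}{a_i(y)}\Bigr):\ q\le i<pq\right\},
\]
where a term with $a_i(y)=0$ counts as $-\infty$. The \emph{monodromy polynomial} is
\[
\M(Y)=\prod_{y:\ r(y)>r_B(y)}(Y-y)^{\ord_ya_q}.
\]
\end{defi}

The definition is invariant under $\Gal(\Kb/K)$, so $\M\in K[Y]$.

\begin{remark}\label{single}
If $B$ is equidistant, every equation is adapted to every $y$. Indeed, a non-empty set $U\cap B\ne B$ is then a singleton or the complement of a singleton, so $p\nmid e(U\cap B)$. If $p=2$, the square-free polynomial equation is adapted to every $y$, because $e_\infty\ge-1$. In these two cases we take all the $f_s$ equal.
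\end{remark}

\section{The depth of $\mu_p$-torsors}\label{s:depth}

\subsection{Known results}

The \emph{depth} of the cover at a disc $D$ is
\[
\delta(D)=\min\Bigl\{d,\ \sup_{h\in\Kb(X)^\times}v_D(f/h^p-1)\Bigr\}\in[0,d].
\]
We abbreviate $\delta(D(y,r))$ to $\delta(y,r)$. Choose $\gamma$ with $v(\gamma^p)=\delta(D)$, taking $\gamma=1$ in depth $0$ and $\gamma=\lambda$ in depth $d$. Put
\begin{equation}\label{Phi}
\Phi_\gamma(w)=\frac{(1+\gamma w)^p-1}{\gamma^p}=\prod_{i=0}^{p-1}\Bigl(w-\frac{\zeta^i-1}{\gamma}\Bigr).
\end{equation}
For a suitable $h$ one has $f/h^p=1+\gamma^pG$ with $v_D(G)\ge0$, and with $\bar G\notin k(x)^p$ if $\delta(D)<d$. Conversely, such a presentation determines the depth. The substitution $Z=h(1+\gamma w)$ gives $\Phi_\gamma(w)=G$. This reduces to
\begin{equation}\label{red}
\wp(w)=\bar G,\qquad
\wp(w)=\begin{cases}w^p&\text{if }\delta(D)<d,\\ w^p-w&\text{if }\delta(D)=d.\end{cases}
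\end{equation}
Let $\Cb_D\to\PP_D$ be the smooth projective, possibly disconnected, curve defined by \eqref{red}.

For $z\in\PP_D(k)$ define an integer $n(D,z)$ as follows. If $\delta(D)<d$, it is $1+\ord_z\omega$, where $\omega=d\bar G/(1+\bar\gamma\bar G)$. If $\delta(D)=d$, it is minus the least order of pole at $z$ of a function in $\bar G+\wp(k(x))$; thus it is $0$ at unramified points. In all cases $n(D,z)$ is zero or prime to $p$, and it is non-zero if $0<\delta(D)<d$.

The facts above and the next proposition are standard. See \cite{GM}, \cite{He} and \cite[\S5]{OW} for the depth and its slopes, \cite[Prop.~3.1.1, \S3.2]{Sa1} for the genus formula and for annuli, and \cite{Ra} for discs without branch points.

\begin{proposition}\label{known}
\begin{itemize}
\item[a)] The depth is continuous and piecewise affine on the tree of discs. Its slope at $D$ in the direction of $z$ is $n(D,z)$. If $p\nmid e(U_z\cap B)$ for some $z$, then $\delta(D)=0$.
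\item[b)] Let $\mu=|U_z\cap B|$. If $\Cb_D$ has only one point above $z$, the inverse image of $U_z$ in $C$ has genus
\[
g(U_z)=\tfrac12(p-1)\bigl(\mu+n(D,z)-1\bigr).
\]
For $\mu=0$ this is the sum of the genera above the tails contained in $U_z$. If $\mu=0$ and $\delta(D)=d$, the cover splits over $U_z$. In all other cases $n(D,z)\ge1-\mu$.
\item[c)] The part of $\Cb$ above a vertex $D$ is $\Cb_D$. The depth is affine between adjacent vertices. An outer vertex is either a tail, of depth $d$, or it contains a tail and has depth strictly between $0$ and $d$.
\end{itemize}
\end{proposition}

\subsection{Adapted equations}

The following lemma says that, up to an error measured by the depth, an adapted $f$ is a polynomial of degree at most $p(q-1)$.

\begin{lemma}\label{key}
Let $f$ be adapted to $y$, and write $f(y+X)/f(y)=\sum c_jX^j$. Then
\[
v(c_j)+jr\ge\delta(y,r)\qquad\text{for } j\ge pq \text{ and } r\ge r_B(y).
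\]
The inequality is strict if $r>r_B(y)$.
\end{lemma}

\begin{proof}
For $r>r_B(y)$ the slope of $r\mapsto\delta(y,r)$ is at most $m$, by Proposition \ref{known}~b) applied to $U_\infty$. It is zero or prime to $p$, so it is less than $pq$. Hence it suffices to treat $r=r_B(y)$.

We pass to the coordinate $T=1/(X-y)$, and write $b^*$ for the value of $T$ at $b\in B$. For $s\subset B$ put $\varphi_s=\prod_{b\in s}(T-b^*)^{e_b}$. Then
\begin{equation}\label{phiB}
\varphi_B=T^{p(q-1)}\frac{f(y+1/T)}{f(y)}=\sum_jc_jT^{p(q-1)-j},
\end{equation}
and $\varphi_B$ defines the cover over $\Kb$.

Let $\Delta=\{v(T-t)\ge r\}$ be a disc of the $T$-line. For a rational function $\varphi\neq0$ whose finite poles lie in $\Delta$, put
\[
\ell_\Delta(\varphi)=\sup_{F\in\Kb[T]}v_\Delta(\varphi-F)-v_\Delta(\varphi)\ \ge0 .
\]
If $\varphi=\sum b_j(T-t)^j$ is the expansion at infinity, then $v_\Delta(\varphi)=\min(v(b_j)+jr)$. So the supremum is attained when $F$ is the polynomial part of $\varphi$. In particular $\ell_\Delta(\varphi)$ is continuous in $r$, and $\ell_\Delta(\varphi\psi)\ge\min\{\ell_\Delta(\varphi),\ell_\Delta(\psi)\}$.

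We claim that
\begin{equation}\label{claim}
\ell_\Delta(\varphi_s)\ge\delta(\Delta)
\end{equation}
whenever $s\neq\emptyset$ is the set of branch points in $\Delta$, or in one residue class contained in $\Delta$. By \eqref{phiB}, the case $s=B$, $\Delta=\{v(T)\ge-r_B(y)\}$ proves the lemma.

We use induction on $|s|$. If $s$ meets several residue classes of $\Delta$, we factor $\varphi_s$ accordingly and apply the induction hypothesis. So let $s$ lie in one residue class. If $p\nmid e(s)$, then $\delta(\Delta)=0$ and there is nothing to prove. Otherwise $|s|\ge2$, and $e(s)+p\ge|s|-1$ because $f$ is adapted. Let $\Delta_0=\{v(T-t)\ge r_0\}$ be the smallest disc containing $s$, so that $\Delta=\{v(T-t)\ge r\}$ with $r<r_0$. We have just proved \eqref{claim} for $s$ and $\Delta_0$.

Suppose that $\ell:=\ell_\Delta(\varphi_s)<\delta(\Delta)$. Choose $h$ with $v_\Delta(\varphi_B/h^p-1)>\ell$. Both inequalities survive a small increase of $r$. So we may assume that $\Delta$ contains no branch point outside $s$, and that $h$ has no zero or pole on the circle $v(T-t)=r$.

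Write $\varphi_s=\sum b_j(T-t)^j$. Then $\ell$ is the minimum of $v(b_j)+(j-e(s))r$ over $j<0$. For $j\le-p$ we have
\[
v(b_j)+(j-e(s))r\ \ge\ \delta(\Delta_0)+(e(s)+p)(r_0-r)\ \ge\ \delta(\Delta).
\]
The first inequality is \eqref{claim} for $\Delta_0$. The second holds because the depth grows from $\Delta_0$ to $\Delta$ with slope at most $|s|-1$. Hence the minimum $\ell$ is attained only for $-p<j<0$.

Now expand all functions on the circle as Laurent series in $x=(T-t)/\rho$, where $v(\rho)=r$. Scale $\varphi_s$, $\varphi_B$ and $h$ compatibly to valuation $0$. Let $\psi^-$ denote the part of a series $\psi$ with negative exponents. Up to a constant unit, $\varphi_B/\varphi_s$ is a power series congruent to $1$. Therefore $\varphi_B^-$ has valuation $\ell$, and its terms of valuation $\ell$ have exponents strictly between $-p$ and $0$. By the choice of $h$, the same is true of $(h^p)^-$. On the other hand
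\[
v\bigl((h^p)^--(h^-)^p\bigr)\ge1+v(h^-).
\]
If $v(h^-)\ge v(\lambda)$, this gives $\ell\ge d$, which is false. If $v(h^-)<v(\lambda)$, then $pv(h^-)<1+v(h^-)$. So the terms of least valuation in $(h^p)^-$ have exponents divisible by $p$, again a contradiction.
\end{proof}

By Proposition \ref{known}~b), the function $r\mapsto\delta(y,r)$ on $r\ge r_B(y)$ increases with slope at least $1$ until it reaches $d$, and then stays constant. Let $r_*(y)$ be the least $r\ge r_B(y)$ with $\delta(y,r)=d$.

\begin{proposition}\label{radius}
We have $r_*(y)=\max\{r_B(y),r(y)\}$. If $r(y)>r_B(y)$ and $v(\rho)=r(y)$, then the curve above $D(y,r(y))$ is irreducible and has the equation
\begin{equation}\label{AS}
w^p-w=-\sum_{q\le i<pq}\overline{\left(\frac{a_i(y)\rho^i}{\lambda}\right)}\,x^i .
\end{equation}
\end{proposition}

\begin{proof}
Let $v(\rho)=r_*(y)$ and $u=\sum a_i(y)\rho^ix^i$. The cover splits over the open disc $v(x)>0$, so $u$ converges there and its values are units. Hence its coefficients are integral. They lie in a finite extension of $K$. Write $u=H+V$, where $\deg H<q$ and $x^q$ divides $V$. Then $\deg H^p<pq$.

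Suppose that the least valuation $\beta$ of a coefficient of $V$ is less than $v(\lambda)$, and that it is attained at $x^i$. Since $p\beta<1+\beta$, the coefficient of $x^{pi}$ in $u^p$ has valuation $p\beta<d$. This contradicts Lemma \ref{key}. So $V=\lambda V_1$ with $V_1$ integral, and therefore $r(y)\le r_*(y)$. This finishes the proof if $r_*(y)=r_B(y)$.

Now let $r_*(y)>r_B(y)$. Then $u^p$ reduces to $1$, so $\bar H=1$. The rational function
\[
G=\frac{u^p-H^p}{\lambda^pH^p}=\Phi_\lambda(V_1/H)
\]
has reduction $\bar G=\bar V_1^p-\bar V_1$. By the strict inequality in Lemma \ref{key}, $\bar G$ has no term of degree $\ge pq$. The series $\bar V_1^p$ has no term of degree $<pq$. So $\bar G$ is the right hand side of \eqref{AS}. The depth reaches $d$ with positive slope, so $w^p-w=\bar G$ is ramified at $\infty$. Thus the curve is irreducible and $\bar G\ne0$. The latter means that $r(y)=r_*(y)$.
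\end{proof}

\section{Determination of the stably marked model}\label{s:main}

For a disc $D$, the cluster $s(y)$ is the same for all $y\in D$ whose residue class contains no branch point. We use the corresponding equation to define $v_D(a_q)$.

\begin{theorem}\label{main}
Let $C\to\PP^1_K$ be a $p$-cyclic cover with $m+1$ rational branch points in arbitrary position.
\begin{itemize}
\item[i)] For every disc $D=D(y,r)$,
\[
\delta(D)=\min\Bigl\{d,\ d+r+\frac{v_D(a_q)-v(\lambda)}{q}\Bigr\}.
\]
\item[ii)] The tails are exactly the discs $D(y,r(y))$ with $\M(y)=0$, and the components above them are given by \eqref{AS}. A tail $D$ contains exactly $q(m_D-1)$ zeros of $\M$, counted with multiplicity. In particular
\[
\deg\M\le q(m-1).
\]
\item[iii)] Let $\Theta$ be the tree spanned by $B$ and the tails. The vertices of the stably marked model are the tails, the discs at which $\Theta$ branches, and the discs of $\Theta$ at which $\delta$ changes slope.
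\item[iv)] If $B$ is equidistant, then $\M$ is the monic numerator of $a_q$ and has degree $q(m-1)$.
\end{itemize}
\end{theorem}

\begin{proof}
i) Move the center $y$ into a residue class $U_z\subset D$ which contains no branch point and no zero of $a_q$. Then $v(a_q(y))=v_D(a_q)$ and $r\ge r_B(y)$. If $\delta(D)=d$, then $r(y)\le r_*(y)\le r$. So $v_D(a_q)+qr\ge v(\lambda)$, as required.

If $\delta(D)<d$, we may also require $n(D,z)=1$. Then $g(U_z)=0$, and the same holds for smaller open discs as long as the depth is less than $d$. So the depth increases towards $y$ with slope $1$, and
\[
r(y)=r_*(y)=r+d-\delta(D).
\]
Moreover the curve \eqref{AS} has conductor $1$. The integers $i$ with $q\le i<pq$ have pairwise distinct prime-to-$p$ parts. Hence the conductor of \eqref{AS} is the largest prime-to-$p$ part of an exponent occurring in it. So $x^q$ is the only monomial which occurs, and $v(a_q(y))+q\,r(y)=v(\lambda)$. This is the formula.

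ii) Let $\M(y)=0$. Then $D(y,r(y))$ contains no branch point. The right hand side of \eqref{AS} is non-zero and does not involve $x^q$. So the conductor is at least $2$, and the disc is a tail.

Conversely let $D=D(y,r_0)$ be a tail. For $r$ slightly less than $r_0$ we have $\delta(y,r)=d-m_D(r_0-r)$. By Proposition \ref{radius}, every $y'\in D$ therefore has $r(y')=r_0>r_B(y')$. So $\M$ and $a_q$ have the same zeros in $D$. By i),
\[
v_{D(y,r)}(a_q)=v(\lambda)-qr-qm_D(r_0-r)
\]
for these $r$. The slope of this function is $q(m_D-1)$. It equals the number of zeros of $a_q$ in $D$, since $a_q$ has no pole there. The bound on the degree follows from \eqref{sum}.

iii) By Proposition \ref{known}~c) all vertices lie on $\Theta$. The ends of $\Theta$ are tails or are separated by the model, so the discs at which $\Theta$ branches are vertices. The depth is affine between adjacent vertices, and is zero between a branch point and the nearest vertex. So it changes slope only at vertices. At any other disc $D$ of $\Theta$, the cover $\Cb_D\to\PP_D$ is purely inseparable or split, since in depth $d$ no slope is positive. Its components would be rational with two special points, so $D$ is not a vertex.

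iv) For every $y$, some residue class of $D(y,r_B(y))$ contains exactly one branch point. So this disc has depth $0$, and $r(y)>r_B(y)$. The degree follows from ii) and the equality in \eqref{sum}.
\end{proof}

The theorem allows us to determine $K'$ itself. Fix one equation. Take the zeros of $\M$ and, in each inner vertex of depth $d$, a point whose residue class contains no branch point, together with its conjugates. (For equidistant $B$ there is no such vertex.) Let $\Sigma$ be the set of points $(y,Z)$ of $C$ above all these points.

Call two points of $\Sigma$ equivalent if they have the same specialization on $\Cb$. The cover splits over the open disc $v(X-y)>r_*(y)$, so $(y,Z)$ and $(y',Z')$ are equivalent exactly when
\[
v(y'-y)>r_*(y)\quad\text{and}\quad Z'=Z\sum_ia_i(y)(y'-y)^i .
\]
Here the series is that of the fixed equation. For a class $\mathfrak c$ put
\[
t_{\mathfrak c}=\prod_{(y,Z)\in\mathfrak c}(j_0+j_1y+Z).
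\]
These are distinct polynomials in $j_0,j_1$. So we can choose $j_0,j_1\in\Z$ for which their values are distinct. Finally let $\pi$ be a uniformizer of $K$. Let $N$ be the prime-to-$p$ part of the least common denominator of the numbers $r/v(\pi)$, where $D(y,r)$ runs over the vertices.

\begin{corollary}\label{exact}
The field $K'$ is the splitting field over $K$ of
\[
(Y^N-\pi)\prod_{\mathfrak c}(Y-t_{\mathfrak c}).
\]
\end{corollary}

\begin{proof}
An element $\sigma\in\Gal(\Kb/K)$ fixes $t_{\mathfrak c}$ if and only if it preserves $\mathfrak c$. So $t_{\mathfrak c}\in K'$ by Proposition \ref{DM}. The quotient model is defined over $K'$, so all the $r$ lie in $v(K'^\times)$. Hence $N$ divides the ramification index of $K'/K$, and $\pi^{1/N}\in K'$.

Conversely let $\sigma$ fix $\pi^{1/N}$ and all classes. It fixes the tails and the branch points, hence every vertex $D$ and every edge. By the choice of $N$, the reduction of $\sigma\rho/\rho$ is a root of unity of $p$-power order, so it is $1$. Thus $\sigma$ acts on $\PP_D$ by a translation. It also fixes a finite point: a node, a marked point, or the specialization of a zero of $\M$. So it is the identity on $\PP_D$. If $\delta(D)<d$, it is then the identity on $\Cb_D$. If $\delta(D)=d$, it acts on $\Cb_D$ as a power of $\tau$ which fixes an unramified point, hence trivially. By Proposition \ref{DM}, $\sigma$ fixes $K'$.
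\end{proof}

\begin{exa}
Let $p=3$ and $m=7$. Take $B$ equidistant, with four exponents congruent to $1$ and four congruent to $2$ modulo $3$. Whichever branch point is placed at $\infty$, a polynomial equation has degree at least $10$. So $\deg\mathcal L\ge54$, while $\deg\M=18$.
\end{exa}

We now show that the bound $q(m-1)$ cannot be lowered. The covers we use are modelled on the family $1+cX^q+X^{q+1}$ of \cite{LM} and \cite{CM}. Note that $m$ is necessarily odd if $p=2$.

\begin{theorem}\label{optimal}
Let $(p-1)(m-1)/2$ be an integer $\ge2$. There is a $p$-cyclic cover with $m+1$ rational branch points over a tame field $K$ with the following property. Every non-zero polynomial over the maximal tame extension $K^{\rm t}$ which has a zero in each tail has degree at least $q(m-1)$. If $p\nmid m$, the branch locus can be taken equidistant.
\end{theorem}

\begin{proof}
Let $N$ be large and prime to $p$, and let $\kappa=p^{-1/N}$. Put $f=1+\lambda^pF$, where
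\[
F=X^m+\kappa X^q\quad\text{if }p\nmid m,\qquad\quad F=X^{m-2}+\kappa X^q+X^{-1}\quad\text{if }p\mid m .
\]
In the first case, the Newton polygon and Hensel's lemma show that $f$ has $m$ simple zeros in $K^{\rm t}$, which form an equidistant set together with $\infty$. In the second case $p$ is odd, and $q<m-2$ unless $m=3$. The Newton polygon of $Xf$ has two sides, of lengths $1$ and $m-2$, with no intermediate points on them. So $f$ has $m-1$ simple zeros in $K^{\rm t}$, and the other branch points are $0$ and $\infty$. Let $K$ be a tame field containing $\kappa$ and the branch points.

Let $\nu^q=\kappa$ and $h=\sum_{1\le p^i<q}(\nu X)^{p^i}$. In $\Z[\zeta][\nu X]$ we have $\Phi_\lambda(h)\equiv\kappa X^q-\nu X$ modulo $\lambda$. Therefore
\[
\frac f{(1+\lambda h)^p}=1+\lambda^p(F_1+J),\qquad F_1=F-\kappa X^q+\nu X,
\]
where, for $N$ large, $v_{D(0,r)}(J)>0$ whenever $|r|\le1/N$.

Consider the exponent $j=m$ in the first case. In the second case consider $j=-1$ and, if $m>3$, also $j=m-2$. Put
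\[
r_j=\frac{v(\nu)}{j-1}=\frac{-1}{Nq(j-1)},\qquad X=\nu^{1/(j-1)}x .
\]
At $D(0,r_j)$ the dominant part of $F_1+J$ is $c\,(x^j+x)$, with $-d<v(c)<0$. So this disc has depth $d+v(c)$, and $\omega=(jx^{j-1}+1)\,dx$.

Write $|j-1|=lp^a$ with $p\nmid l$. Then $\omega$ has $l$ distinct zeros in $k^\times$. Their residue classes contain no branch point, so each contains a tail by Proposition \ref{known}~b). Let $y$ lie in one of these classes. The value group of $K^{\rm t}$ is $\Z_{(p)}$, and $v(y)=r_j$ has order $qp^a$ modulo $\Z_{(p)}$. So $y$ has at least $qp^a$ conjugates over $K^{\rm t}$. They all lie in the same class, because $v(\sigma y/y-1)>0$ for $\sigma$ in the wild inertia group.

Thus the polynomial has at least $q|j-1|$ zeros of valuation $r_j$. The numbers $|j-1|$ add up to $m-1$ in both cases.
\end{proof}

\section{Covers with prescribed wild monodromy}\label{s:inverse}

Henrio \cite{He} and Sa\"\i di \cite{Sa2} construct covers with a given degeneration by patching. Silverberg--Zarhin \cite{SZ} and Philip \cite{Ph} construct abelian varieties with large monodromy by twisting. We cannot simply twist, since the automorphisms of $\Cb$ need not lift to characteristic $0$. They do lift approximately, one component at a time. We remove the error by averaging, at a cost which is controlled by the different.

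\begin{theorem}\label{inverse}
Let $\Cb$ be the special fiber of the stably marked model of a $p$-cyclic cover with arbitrary branch locus. Let $P\subset\Aut(\Cb)^\#$ be a $p$-group which commutes with $\tau$. Then there are a tame field $K_0$ and a number $\varepsilon>0$ with the following property.

Let $K/K_0$ be finite. Let $L/K$ be a Galois extension whose different has valuation at most $\varepsilon$, and fix an isomorphism $\Gal(L/K)\simeq P$. Then there is a $p$-cyclic cover of $\PP^1_K$ with rational branch points and special fiber $\Cb$, such that $K'=L$ and $\Gal(L/K)$ acts on $\Cb$ through the given isomorphism.
\end{theorem}

\begin{proof}
All groups act on functions, on the left.

\medskip\noindent\emph{Step 1: the action on the components.}
The group $P$ acts on the tree of vertices and preserves the direction towards $\infty$. It fixes the inner vertices and permutes the tails. The stabilizer $Q$ of a vertex $D$ is a $p$-group fixing $\infty\in\PP_D$, so it acts on $\PP_D$ by translations. If $D$ is inner, $Q$ fixes a second point and acts trivially on $\PP_D$. Together with the genus formula, this shows that $P$ preserves the integers $n(D,z)$.

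We normalize the equation \eqref{red} of $\Cb_D$. If $\delta(D)>0$, we take $\bar G$ with poles only at the points with $n(D,z)<0$. These are nodes, and $\bar G$ is a polynomial if $D$ is outer. If $\delta(D)=0$, we take $1+\bar G=\prod(x-z)^{e_z}$, where $z$ runs over the finite points with $n(D,z)=0$. These are nodes or marked points.

We claim that $\sigma\in Q$ acts by
\begin{equation}\label{action}
\sigma x=x+\bar\alpha_\sigma,\qquad\sigma w=w+\bar\beta_\sigma(x),\qquad\bar\alpha_\sigma\in k,\quad\bar\beta_\sigma\in k[x].
\end{equation}
If $D$ is inner, $\sigma$ acts on $\Cb_D$ as a power of $\tau$. Then $\bar\alpha_\sigma=0$ and $\bar\beta_\sigma\in\mathbb F_p$, with $\bar\beta_\sigma=0$ if $\delta(D)<d$. If $D$ is a tail, $\sigma w-w$ is invariant under $\tau$ and regular outside $\infty$. For the other outer vertices, $Q$ preserves the divisor of $d\bar G$. Being a $p$-group, it then fixes $d\bar G$, so $\sigma\bar G-\bar G$ is the $p$-th power of a polynomial. This proves \eqref{action}. It follows that
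\begin{equation}\label{cocycle}
\begin{gathered}
\bar\alpha_{\sigma\sigma'}=\bar\alpha_\sigma+\bar\alpha_{\sigma'},\qquad
\bar\beta_{\sigma\sigma'}(x)=\bar\beta_\sigma(x)+\bar\beta_{\sigma'}(x+\bar\alpha_\sigma),\\
\bar G(x+\bar\alpha_\sigma)=\bar G(x)+\wp(\bar\beta_\sigma(x)).
\end{gathered}
\end{equation}
All constructions below are made for one vertex, or one edge, in each orbit, equivariantly for its stabilizer. They are then transported by $P$.

\medskip\noindent\emph{Step 2: lifting the data.}
Average the depths of the vertices over $P$. Then move those strictly between $0$ and $d$ slightly, orbit by orbit, into $d\,\Z_{(p)}$. We get a $P$-invariant function $\delta'$ which equals $\delta$ where $\delta\in\{0,d\}$ and lies in $(0,d)$ elsewhere. Across each edge it increases, decreases or is constant exactly when $\delta$ does.

Put $\gamma_D=\lambda^{\delta'(D)/d}$. Suppose an edge joins $z\in\PP_D$ to $z'\in\PP_{D'}$, and let $n=n(D,z)=-n(D',z')$. Put $t=\lambda^{p(\delta'(D')-\delta'(D))/(nd)}$ if $n\neq0$, and $t=\lambda^p$ if $n=0$. Then
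\begin{equation}\label{thick}
v(t)>0,\qquad\gamma_D^p\,t^n=\gamma_{D'}^p .
\end{equation}
All these elements are taken to be powers of one root $\lambda^{1/N}$ with $p\nmid N$. Let $K_0$ be a tame field containing it.

Fix $D$ and write $\gamma=\gamma_D$. Lift the finite nodes and marked points $z$ to $W(k)$, keeping their names. Put $x_z=x-z$ and $x_\infty=1/x$. Lift $\bar\alpha_\sigma$, $\bar\beta_\sigma$ and $\bar G$ to $\alpha_\sigma$, $\beta_\sigma$ and $G$ over $W(k)$, lifting zero coefficients to zero. For $G$ use the product formula if $\delta(D)=0$, and the partial fraction expansion otherwise.

At each node $z$ with $n=n(D,z)\ne0$, the definition of $n$ provides a Laurent polynomial $h_z$ in $x_z$ over $W(k)$ such that
\[
\frac{1+\gamma^pG}{(1+\gamma h_z)^p}=1+\gamma^pG_z,\qquad\ord_z\bar G_z=n .
\]
Choose $c$ with $0<c\le1$, at most equal to every non-zero $v(\gamma_D)$ and to the valuation of every coefficient of every $\Phi_{\gamma_D}-\wp$.

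None of these data depends on $K$ or $L$. Let $\eta\in\Z_{(p)}$ be positive and sufficiently small in terms of them. Put $\varepsilon=\eta/(2p)$, and enlarge $K_0$ so that $\eta\in v(K_0^\times)$. Let $\X_D$ be the affinoid obtained from the $x$-line $\PP^1_L$ by removing the open discs $v(x_z)>\eta$ at the nodes. It contains the \emph{collars} $0<v(x_z)\le\eta$ and the circles $S_z=\{v(x_z)=\eta\}$. Since $\eta$ is small, $1+\gamma h_z$ has no zero on the collar at $z$, and on this collar
\begin{equation}\label{collar}
v(G_z-c_zx_z^n)\ge(n+1)\,v(x_z)\qquad\text{for some }c_z\in W(k)^\times .
\end{equation}

We write $\varphi\approx\psi$ if $v(\varphi-\psi)\ge c-O(\eta)$ on $\X_D$, with an implied constant depending only on the fixed data. The relations of this kind used below come from \eqref{cocycle} and from the choice of $c$. In each of them an error of valuation $\ge c$ is multiplied by a bounded number of factors of valuation $\ge-O(\eta)$.

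\medskip\noindent\emph{Step 3: twisting a component.}
For any subgroup $Q\subset P$, the trace maps the inverse different of $L/L^Q$ onto the ring of integers of $L^Q$. So there is $\theta\in L$ with $\sum_{\sigma\in Q}\sigma\theta=1$ and $v(\theta)\ge-\varepsilon$. Whenever $Q$ acts semi-linearly, the element $A(\varphi)=\sum_\sigma\sigma(\theta\varphi)$ is invariant, and
\begin{equation}\label{avg}
A(\varphi)-\varphi=\sum_{\sigma\in Q}\sigma(\theta)\,(\sigma\varphi-\varphi).
\end{equation}

Let $Q$ be the stabilizer of $D$, and put
\[
\alpha=\sum_{\sigma\in Q}\sigma(\theta)\alpha_\sigma,\qquad\beta=\sum_{\sigma\in Q}\sigma(\theta)\beta_\sigma(x).
\]
Both vanish if $\delta(D)=0$. Extend the action of $Q$ from $L$ to $L(x)$ by fixing $x+\alpha$. The first relation in \eqref{cocycle} gives $\sigma\alpha\approx\alpha-\alpha_\sigma$, so $\sigma x\approx x+\alpha_\sigma$. Hence $Q$ preserves $\X_D$ and permutes the collars. The other two relations give
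\[
\sigma\beta\approx\beta-\beta_\sigma,\qquad\sigma G\approx G+\wp(\beta_\sigma).
\]
So $F=G+\wp(\beta)$ satisfies $\sigma F\approx F$. By \eqref{avg}, the invariant function $A(F)$ satisfies $A(F)\approx F$.

Let $\Y_D\to\X_D$ be the normal cover defined by $Z_0^p=1+\gamma^pA(F)$. We let $Q$ act on it by fixing $Z_0$. This is a semi-linear action, and it commutes with $\tau\colon Z_0\mapsto\zeta Z_0$. Put $Z=Z_0/(1+\gamma\beta)=1+\gamma w$. Then
\[
\Phi_\gamma(w)=\frac{A(F)-\Phi_\gamma(\beta)}{(1+\gamma\beta)^p}=G+J\quad\text{with }J\approx0,\qquad
\sigma w-w=Z\,\frac{\beta-\sigma\beta}{1+\gamma\,\sigma\beta}.
\]
Thus the reduction of $\Y_D$ at the Gauss valuation of $x$ is $\Cb_D$, and $Q$ acts on it by \eqref{action}. The cover is branched exactly at the lifts of the marked points.

\medskip\noindent\emph{Step 4: invariant coordinates at a node.}
Let $z$ be a node with $n=n(D,z)\ne0$, and let $Q_z\subset Q$ be its stabilizer. Above the collar put $Z_1=Z/(1+\gamma h_z)$. Then
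\[
Z_1^p=1+\gamma^p\tilde G,\qquad\tilde G=G_z+J/(1+\gamma h_z)^p,
\]
and $\tilde G$ still satisfies \eqref{collar}. Let $\sigma\in Q_z$. Either $z=\infty$ or $\bar\alpha_\sigma=0$. In both cases $v(\sigma x_z/x_z-1)\ge\eta$ on $S_z$. Hence $v(\sigma\tilde G-\tilde G)\ge(n+1)\eta$ on $S_z$.

The quotient $\sigma Z_1/Z_1$ is invariant under $\tau$. So it equals $1+\gamma\kappa_\sigma$ for an analytic function $\kappa_\sigma$ on $S_z$, and
\[
\Phi_\gamma(\kappa_\sigma)=\frac{\sigma\tilde G-\tilde G}{1+\gamma^p\tilde G}
\]
has valuation at least $(n+1)\eta$. Now $v(\lambda/\gamma)\ge(n+1)\eta/p$. For $\delta(D)<d$ this holds because $\eta$ is small, and for $\delta(D)=d$ because $n<0$. The product in \eqref{Phi} therefore gives $v(\kappa_\sigma)\ge(n+1)\eta/p$.

Average over $Q_z$. By \eqref{avg} we get an invariant function $Z_2=A(Z_1)=Z_1(1+\gamma\kappa)$ with
\[
v(\kappa)\ge(n+1)\eta/p-\varepsilon>n\eta/p .
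\]
By \eqref{Phi} again, $v(\Phi_\gamma(\kappa))>n\eta$. Consequently $Z_2^p=1+\gamma^pc_zx_z^n(1+\psi)$ with $v(\psi)>0$. As $p\nmid n$, the function $\xi=c_z^{1/n}x_z(1+\psi)^{1/n}$ is a coordinate on $S_z$, and
\begin{equation}\label{normal}
Z_2^p=1+\gamma^p\xi^n,\qquad\tau Z_2=\zeta Z_2 .
\end{equation}
Since $\xi^n$ is invariant, the $p$-group $Q_z$ acts on $\xi$ through the $n$-th roots of unity. So $\xi$ is invariant too.

\medskip\noindent\emph{Step 5: gluing.}
Consider an edge as in Step 2. Its stabilizer is $Q_z=Q_{z'}$. We choose invariant coordinates $\xi$ on $S_z$ and $\xi'$ on $S_{z'}$ as described below. Then we glue the annulus $\eta\le v(\xi)\le v(t)-\eta$ to $\X_D$ and $\X_{D'}$ along its boundary circles, by $\xi\xi'=t$. The covers are glued as follows.

If $n\ne0$, take the coordinates of Step 4. By \eqref{thick} and \eqref{normal}, the cover $Z_2^p=1+\gamma_D^p\xi^n$ of the annulus agrees with the given covers at both ends. We let the stabilizer fix $\xi$ and $Z_2$.

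If $n=0$ and the depth is $0$, both vertices are inner and nothing has been twisted. In coordinates defined over $K_0$ the two covers are $Z^p=\xi^e$ and $Z'^p=\xi'^{e'}$. Here $e+e'\equiv0$ modulo $p$, because in the original cover $U_z$ and $U_{z'}$ contain complementary subsets of $B$. Since $t=\lambda^p$, the covers glue over $K_0$ to the cover $Z^p=\xi^e$ of the annulus.

If $n=0$ and the depth is $d$, both vertices are inner, and we take $\xi=x_z$ and $\xi'=x_{z'}$. The covers split over the collars. Their sheets correspond to the $p$ nodes of $\Cb$ above the edge, compatibly with $\tau$ and $P$. We insert one copy of the annulus for each of these nodes.

The result is a $p$-cyclic cover of smooth proper rigid curves over $L$, with a semi-linear action of $P$ commuting with $\tau$. The base reduces to a tree of projective lines, so it has genus $0$. By rigid GAGA and Galois descent, the cover comes from a cover of projective curves over $K$. Its branch points are fixed by $P$. So they are rational, and the base is $\PP^1_K$.

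It remains to identify the reduction. Above a residue class of $\PP_D$ which is not a node there are only open discs, by Proposition \ref{known}~b). On the open collars and the inserted annuli, the cover is split, or is $Z^p=\xi^e$, or is $Z^p=1+\gamma^p\xi^n$ in some coordinate $\xi$, with $0<v(\gamma^p\xi^n)<d$. So their inverse images are annuli. The circles $S_z$ contribute only rational components with two nodes, which we contract. Hence the stably marked model has special fiber $\Cb$. By Step 3, $\Gal(\Kb/K)$ acts on it through $\Gal(L/K)\simeq P$. Proposition \ref{DM} now gives $K'=L$.
\end{proof}

\begin{corollary}\label{groups}
Let $\Cb$ be as in Theorem \ref{inverse}. A $p$-subgroup $P$ of $\Aut(\Cb)^\#$ is the wild monodromy group of a cover with special fiber $(\Cb,\tau)$ if and only if it commutes with $\tau$. In that case the cover can be chosen over a tame field, with $\Gal(K'/K)=P$.
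\end{corollary}

\begin{proof}
The condition is clearly necessary. For the converse we need an extension of a tame field $K\supset K_0$ with group $P$ and small different.

The maximal pro-$p$ quotient of the absolute Galois group of $k((T))$ is free of infinite rank \cite[II, \S2.2]{Se}. So $k((T))$ has a Galois extension with group $P$. Let $K$ have absolute ramification index $e_K$, so that its ring of integers modulo $p$ is $k[T]/(T^{e_K})$. By Deligne's theorem \cite{De}, the absolute Galois groups of $K$ and $k((T))$ are isomorphic modulo their $e_K$-th upper ramification groups, compatibly with the filtrations. For large $e_K$ we thus get an extension $L/K$ with group $P$ and with a ramification filtration independent of $K$. The valuation of its different is a constant divided by $e_K$. This is at most $\varepsilon$ for a sufficiently large tame field $K$.
\end{proof}

\begin{corollary}\label{maximal}
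Let $\Cb$ be the special fiber of the stably marked model of any $p$-cyclic cover with equidistant branch locus. Then there is a cover over a tame field which has equidistant branch locus, the same marked special fiber, and maximal wild monodromy.
\end{corollary}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $\Aut(\Cb)^\#$. There is a single inner vertex, and it has depth $0$. So the proof of Theorem \ref{inverse} needs commutation with $\tau$ only to obtain \eqref{action} for the stabilizer $Q$ of a tail. On the other tails of the orbit, the equation and the action of $\tau$ are defined by transport.

Let $\sigma\in Q$. It fixes the point $\infty$ of $\Cb_D$, and $dx$ has no zero or pole elsewhere. So $\sigma$ multiplies $dx$ by a constant, which is $1$ because $Q$ is a $p$-group. Hence $\sigma x-x=\varphi^p$, where $\varphi$ is regular outside $\infty$ and has at most a simple pole there. The genus is positive, so $\varphi$ is constant. Thus $\sigma$ normalizes the group of order $p$ of the cover $\Cb_D\to\PP_D$, and therefore centralizes it. This gives \eqref{action}.

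The proofs of Theorem \ref{inverse} and Corollary \ref{groups} now yield a cover over a tame field with monodromy group $P$. Its marked points lie on one component, so its branch locus is equidistant.
\end{proof}

\end{document}
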